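# An algebraic condition decides which magnetic charges a particle-like Einstein Yang-Mills field can carry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher and Oliynyk proved that particle-like solutions of the static, spherically symmetric Einstein Yang-Mills equations carry no magnetic charge in Abelian models, and left most non-Abelian models open. We treat every model of every compact semisimple gauge group $G$. An algebraic condition divides the asymptotic values of the Yang-Mills field into two classes. A value in the first class is never attained, whatever other gauge fields are present. Every value in the second class is attained by a particle-like solution with gauge group $G\times SU(2)^q$, for some $q$ and suitable coupling constants of the $SU(2)$ factors, which are themselves neutral. For $SU(d)$ we list the models in which charge is impossible. The existence proof treats the metric as a control, and produces the required metric from a chain of long throats.

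## 1. Introduction

Gravity allows a Yang-Mills field to form static lumps of finite energy, as Bartnik and McKinnon found [BM]. Seen from far away, these lumps are magnetically neutral. For $SU(2)$ this is a theorem [BP]. It has long been expected for other gauge groups [BS, KKS], and Oliynyk and Künzle record the general case as an open question [OK2, §5].

A spherically symmetric **model** is determined by an element $\Lambda_0$ of the complexified Lie algebra. The Yang-Mills field is a curve in an eigenspace $V=V_2$ of $\mathrm{ad}_{\Lambda_0}$, moving in a quartic potential $P$. At infinity it tends to a critical point $\Omega$ of $P$, and it is charged when $P(\Omega)>0$.

Fisher and Oliynyk [FO] excluded charge for Abelian models. They also excluded it for those non-Abelian models of classical groups in which a certain type of eigenvalue is absent at infinity. Their obstruction is algebraic, so it is natural to ask exactly which charges are excluded regardless of what else gravitates.

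We answer this for all models. In §§3–4 we define a polynomial $\Delta$ on $V$ and an algebraic set $Z\subset\{\Delta=0\}$. We call $\Omega$ **forbidden** if its orbit under the complexified residual gauge group lies in $Z$, and **allowed** otherwise.

**Theorem 1.1.** *Let $G$ be compact and semisimple, let $\Lambda_0$ be any model admitting a regular origin, and let $\Omega$ be a critical point of $P$.*

1. *If $\Omega$ is forbidden, no particle-like solution with gauge group $G$ or $G\times G'$ has a $G$-component tending to $\Omega$. This holds for all compact semisimple $G'$ and all coupling constants.*
2. *If $\Omega$ is allowed, there are an integer $q$, coupling constants for $SU(2)^q$, and a particle-like solution with gauge group $G\times SU(2)^q$ whose $G$-component tends to $\Omega$ and whose $SU(2)$ components are neutral.*

The condition can often be decided by looking at a single linear subspace.

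**Theorem 1.2.** *Let $U=\mathrm{ad}_\Omega^2V_{-2}$. If $\Delta$ does not vanish identically on $U$, then $\Omega$ is allowed. If $U$ lies in a subspace of $\{\Delta=0\}$ that is preserved by $\nabla P$, then $\Omega$ is forbidden.*

The second statement contains the nonexistence theorems of [FO] and extends them to the exceptional groups. For $SU(d)$ the models correspond to partitions of $d$, and we obtain a complete list.

**Theorem 1.3.** *A model for $SU(d)$ has an allowed value with nonzero charge if and only if its partition contains either the parts $3,3,1$, or two parts $d_1\ge4$ and $d_2\ge2$ of the same parity. In every other model, all particle-like solutions are neutral.*

The neutral models include the families $(d_1,1^j)$ with $d_1\geq5$ odd and $j\ge1$, and $(3^j)$ with $j\ge2$. These are not covered by [FO].

In Theorem 1.1(2) the simple factors have independent coupling constants, as in [OK2], and the construction determines their values. We do not decide whether an allowed value is attained with the group $G$ alone; see §12.

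## 2. The Spherically Symmetric Einstein Yang-Mills Equations

We follow [FO, OK2]. Let $\mathfrak g$ be the complexified Lie algebra of $G$, and let $X\mapsto-X^*$ be the conjugation defining the compact form. We take $\langle X,Y\rangle=\mathrm{Re}\,(X^*|Y)$, where $(\cdot|\cdot)$ is the Killing form. An overall factor can be absorbed by rescaling $r$. Coupling constants are separate positive factors on the simple ideals.

Let $V_j$ be the $j$-eigenspace of $\mathrm{ad}_{\Lambda_0}$. Let $K$ be the residual gauge group, whose complexification $K^{\mathbb C}$ has Lie algebra $V_0$. For $X\in V=V_2$ put
$$P(X)=\tfrac18\|\Lambda_0-[X,X^*]\|^2,\qquad P_4(X)=\tfrac18\|[X,X^*]\|^2,\qquad F=\nabla P_4=\tfrac12[[X,X^*],X].$$
Then $P$ is proper and $\nabla P=F(X)-X$. A zero of $P$ is a **vacuum**. A regular origin requires one, so we assume that vacua exist and that $\Lambda_0\ne0$.

For the metric $-NS^2dt^2+N^{-1}dr^2+r^2g_{S^2}$, with $N=1-2m/r$, the static, purely magnetic equations are
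$$m'=\frac N2\|X'\|^2+\frac{P}{r^2},\quad \frac{S'}S=\frac{\|X'\|^2}r,\quad (NSX')'=\frac S{r^2}\nabla P,\quad [X',X^*]=[X,X'^*].\tag{2.1}$$
A solution on $(0,\infty)$ with $N>0$ is **particle-like** if it satisfies the following boundary conditions. At the origin, $X(0)$ is a vacuum, $X'=O(r)$ and $1-N=O(r^2)$. At infinity, $X$ is bounded, and $m$ and $S$ have finite limits. By [OK2, Theorem 7.1], $rX'\to0$ and $X$ approaches the critical set of $P$.

As in [BFM], put $n=\sqrt N$ and $dr/d\tau=rn$, and let $\kappa$ be the $\tau$-derivative of $\log(rSn)$. The equations become
$$\ddot X+a\dot X=\nabla P(X),\qquad a=\kappa-2n,\tag{2.2}$$
$$\dot r=rn,\qquad \dot n=(\kappa-n)n-u,\qquad \dot\kappa=1-\kappa^2+u,\tag{2.3}$$
where $u=\|\dot X\|^2/r^2$. They are subject to the constraint
$$r^2(2\kappa n-1-n^2)=\|\dot X\|^2-2P.\tag{2.4}$$
The metric enters (2.2) only through the function $a$, which equals $-1$ in flat space. We write $\mu=\exp\int a$.

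For any $u\ge0$, equation (2.3) gives $(\kappa+n)^{\cdot}\le1-\frac14(\kappa+n)^2$. So if $(n,\kappa)\to(1,1)$ as $\tau\to-\infty$, then
$$1\le\kappa\le2-n,\qquad -1\le a\le2\qquad\text{as long as }n\ge0.\tag{2.5}$$

## 3. Asymptotic Values and Magnetic Charge

The total magnetic charge is a constant multiple of $\lim\sqrt{P(X)}$. We need the spectrum of the Hessian of $P$. It was computed for vacua in [OK1] and for all critical points in [FO, §§12, 14]. The computation uses only $\mathfrak{sl}_2$ theory and holds for every $\mathfrak g$. The following facts are read off from the eigenbasis given there.

**Proposition 3.1.** *At a critical point $\Omega$ there is an orthogonal splitting $V=E_+\oplus E_0\oplus E_-$, on which the eigenvalues of the Hessian are $\ge2$, $0$ and $\le-1$ respectively. Moreover*
$$E_0=T_\Omega(K\Omega),\qquad E_+\oplus E_0=T_\Omega(K^{\mathbb C}\Omega),\qquad E_++iE_+=\mathrm{ad}_\Omega^2V_{-2}.$$
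*We have $\Omega\in E_+$, and $E_-=0$ at a vacuum.*

The critical set is compact, so it consists of finitely many $K$-orbits. Fix bases of the $V_j$ and define
$$\Delta(X)=\prod_{j>0}\det\big(\mathrm{ad}_X^j:V_{-j}\to V_j\big)^j .$$
Then
$$\Delta(e^{\mathrm{ad}\,\xi}X)=e^{(\Lambda_0|\xi)}\Delta(X),\qquad\xi\in V_0.\tag{3.1}$$
A vacuum forms an $\mathfrak{sl}_2$-triple with its adjoint and $\Lambda_0$, so $\Delta\ne0$ there. The next lemma is a form of the Kempf-Ness argument [KN].

**Lemma 3.2.** *If $\Delta(X)\ne0$, then $P\to0$ along the flow line of $-\nabla P$ through $X$.*

*Proof.* The flow is $dX/dt=\frac12[\beta,X]$, with $\beta=\Lambda_0-[X,X^*]$. By (3.1),
$$\frac d{dt}\big(\log|\Delta|^2-\|X\|^2\big)=\langle\Lambda_0,\beta\rangle-\langle[X,X^*],\beta\rangle=8P .$$
The flow line is bounded, so the decreasing function $P$ is integrable. ∎

The following lemma will let us return from (2.2)–(2.3) to (2.1).

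**Lemma 3.3.** *Let (2.2)–(2.3) hold on $\mathbb R$, with $n>0$ and $(n,\kappa)\to(1,1)$ at both ends. Suppose that $X(-\infty)$ is a vacuum, and that $X-X(-\infty)$ and $\dot X$ are $O(e^{3\tau/2})$ there. Suppose also that $X$ converges and $\dot X\to0$ at $+\infty$. Then the solution is particle-like.*

*Proof.* Both sides of (2.4) have derivative $-2a\|\dot X\|^2$ and vanish at $-\infty$. The quantity $\mu([\dot X,X^*]-[X,\dot X^*])$ is constant and vanishes at $+\infty$. This gives (2.1).

At $-\infty$, equation (2.3) gives $r\asymp e^\tau$ and $a+1=O(e^\tau)$. An eigenvalue $\lambda$ of the Hessian produces the exponents $\frac12\pm(\frac14+\lambda)^{1/2}$, none of which lies in $(1,2)$. Hence $\dot X=O(e^{2\tau})$, and then $1-n=O(e^{2\tau})$. At $+\infty$ we have $u=O(r^{-2})$, so $m$ and $S$ converge. ∎

## 4. The Invariant Polynomials Define a Horizontal Subspace

Let $\mathcal A$ be the smallest real vector space of polynomials on $V$ that contains $1$, $\|X\|^2$ and $P$, and is closed under $(f,g)\mapsto\langle\nabla f,\nabla g\rangle$. This operation is the transnormal product from the theory of Riemannian foliations [MR]. All elements of $\mathcal A$ are $K$-invariant.

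**Definition 4.1.** The **horizontal space** at $X$ is $H_X=\{\nabla f(X):f\in\mathcal A\}$. The set $Z$ is the common zero set of $\Delta$ and all of its iterated derivatives along the vector fields $\nabla f$, $f\in\mathcal A$.

We use the orbit theorem [AS, Ch. 5]. It states that the orbits of a family of analytic vector fields are immersed submanifolds, whose tangent spaces are spanned by the fields and their iterated brackets. The orbits of $\{\nabla f:f\in\mathcal A\}$ will be called **leaves**. By analyticity, $Z$ is the union of the leaves on which $\Delta$ vanishes.

The dimension of $H_X$ is constant on each leaf. Indeed, the polynomial one-forms $df$ generate a finitely generated module, and this module is preserved by Lie differentiation along each $\nabla g$. Its generators therefore satisfy a linear differential equation along the flow.

Now consider the phase space $V\times V$, with points $z=(X,\Pi)$. The group $GL_2(\mathbb R)$ acts on it by taking linear combinations. Define the **kicks**
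$$\Gamma_s(X,\Pi)=(X,\Pi+sF(X)).$$
Let $\mathcal G$ be the group generated by $SL_2(\mathbb R)$ and the kicks. Equivalently, it is generated by the Hamiltonian flows of $\|X\|^2$, $\|\Pi\|^2$ and $P_4$. Let $\mathcal L$ be the Lie algebra that these functions and the constants generate under the Poisson bracket. It contains $f$ and $\langle\nabla f,\Pi\rangle$ for every $f\in\mathcal A$.

**Lemma 4.2.** *Let $\mathcal R$ be the leaf through $X_0$. Put $\mathcal H=\{(X,\Pi):X\in\mathcal R,\ \Pi\in H_X\}$ and $\mathcal M=\mathcal G\cdot(X_0,0)$.*

1. *$\mathcal H\subset\mathcal M$.*
2. *$\mathcal M$ is invariant under $GL_2^+(\mathbb R)$, and under (2.2) for every continuous $a$.*
3. *On $\mathcal M$ we have $\dim(H_X+\mathbb R\Pi)\le\dim H_{X_0}$. If $X_0\in Z$, then also $\Delta(X)=0$ on $\mathcal M$.*

*Proof.* The Hamiltonian flows of the functions $\langle\nabla f,\Pi\rangle$ move $(X_0,0)$ over all of $\mathcal R\times\{0\}$. The flows of the functions $f$ are transitive on the fibres of $\mathcal H$. This proves (1).

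The map $(X,\Pi)\mapsto(X,t\Pi)$ normalises $\mathcal G$ and fixes $(X_0,0)$, so it preserves $\mathcal M$. The vector field of (2.2) is a combination of linear fields and the generator of the kicks. This proves (2).

For (3), we first check that the generators of $\mathcal G$ are tangent to the manifold $\mathcal H$. This is clear for the two vertical generators. The third is $(\Pi,0)$. At a point of $\mathcal H$ write $\Pi=\nabla f(X)$. Differentiating the section $\nabla f$ along itself gives the tangent vector $(\nabla f,\frac12\nabla\|\nabla f\|^2)$. Its second component lies in $H_X$, so $(\Pi,0)$ is tangent as well.

A word in the three generating flows therefore keeps $(X_0,0)$ in $\mathcal H$ when its times are small. The result is polynomial in the times. Hence every polynomial that vanishes on $\mathcal H$ vanishes on $\mathcal M$, and both conditions in (3) are of this kind. ∎

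## 5. The Dynamical System near the Origin and near Infinity

In this section $a$ is a given continuous function. Continuity in $a$ refers to locally uniform convergence.

**Lemma 5.1.** *There is $\epsilon_0>0$ with the following property. Let $-1\le a\le2$ on $(-\infty,0]$ and $P(x)<\epsilon_0$. Then (2.2) has a solution with $X(0)=x$ that tends to a vacuum at $-\infty$. It is continuous in $(a,x)$ and smooth in $x$. Write $\xi_a(x)=\dot X(0)$.*

1. *$\xi_a(x)\in H_x$. For $f\in\mathcal A$, the function $\langle\xi_a,\nabla f\rangle$ takes equal values at any two points that $\mathcal A$ does not separate.*
2. *If $a+1$ is integrable, then $X-X(-\infty)$ and $\dot X$ are $O(e^{3\tau/2})$.*
3. *If $x$ lies on the real line through a vacuum, then so does $X(\tau)$.*

*Proof.* For $\sigma\in[0,1]$ consider $\ddot X+a\dot X=\sigma\nabla P$ on $[-T,0]$, with $\dot X(-T)=0$. Define $\chi$ by
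$$\ddot\chi+a\dot\chi=\tfrac34\sigma\chi,\qquad\dot\chi(-T)=0,\qquad\chi(0)=1 .$$
Then $0<\chi\le1$. Suppose that $\ddot y+a\dot y-\sigma\lambda y=\sigma h$, with $\dot y(-T)=0$ and $|h|\le\chi$. If $\lambda\ge2$, the maximum principle gives $|y|\le(|y(0)|+1)\chi$. If $\lambda=0$ and $y(-T)=0$, integration gives $|y|\le\frac43\chi$. These constants do not depend on $a$, $T$ or $\sigma$.

Take a vacuum $\Omega$ and a small $v\in E_+$. Contraction in the norm $\sup\|X-\Omega\|/\chi$ gives a unique small solution for which $X-\Omega$ has $E_+$-component $v$ at $0$ and no $E_0$-component at $-T$. The map $(\Omega,v)\mapsto X(0)$ is uniformly $C^1$-close to $\Omega+v$, so it is a diffeomorphism onto a set containing $\{P<\epsilon_0\}$. For fixed $X(0)=x$, the solution is analytic in $\sigma$.

For small $\sigma$ we have $\dot X(0)=\nabla\mathcal S(0,x)$, where
$$\partial_\tau\mathcal S+\tfrac12\|\nabla\mathcal S\|^2+a\mathcal S=\sigma P,\qquad\mathcal S(-T,\cdot)=0 .$$
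By induction, every Taylor coefficient of $\mathcal S$ in $\sigma$ lies in $\mathcal A$. The assertions in (1) are linear conditions at fixed points $x$. They hold for small $\sigma$, and hence by analyticity for $\sigma=1$.

Now put $\sigma=1$ and let $T\to\infty$. The Riccati equation for $\dot\chi/\chi$ shows that $\chi$ converges to a function with $\frac14\le\dot\chi/\chi\le\frac32$. If $a+1$ is integrable, this function is comparable to $e^{3\tau/2}$. The solutions converge to the unique solution of the corresponding contraction problem on $(-\infty,0]$, and (1) passes to the limit. Uniqueness gives continuity and (3). ∎

**Lemma 5.2.** *Let $\Omega$ be a critical point and let $\sup_{[0,\infty)}|a+1|$ be small. For each small $v\in E_+$ there is a unique solution $X_v$ of (2.2) such that $e^{\tau/2}(X_v-\Omega,\dot X_v)$ is uniformly small and $X_v(0)-\Omega$ has $E_+$-component $v$.*

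1. *$X_v$ is continuous in $(a,v)$ and analytic in $v$, and $X_v(0)=\Omega+v+O(\|v\|^2)$.*
2. *$X_v$ is a limit of solutions that pass through $K^{\mathbb C}\Omega\times\{0\}$.*
3. *If $a\to-1$, every solution that approaches $K\Omega$ has a limit. After a constant gauge transformation and a shift of $\tau$, it is one of the $X_v$.*

*Proof.* For $a=-1$, each eigenvector in $E_+$ has one exponent $\le-1$ and one $\ge2$. All other exponents have nonnegative real part. We prescribe the $E_+$-component at $0$, integrate the other components backward from infinity, and treat $(a+1)\dot X$ as a perturbation. This is a contraction for the weight $e^{\tau/2}$, which gives existence and (1).

By Proposition 3.1, $K^{\mathbb C}\Omega$ contains a graph over $E_+$ that is tangent to $E_+$ at $\Omega$. The same contraction works uniformly on $[0,T]$ if we require that $\dot X(T)=0$ and that $X(T)$ lies on this graph. Letting $T\to\infty$ gives (2).

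In (3), the equation first gives $\dot X\to0$. The set $K\Omega\times\{0\}$ consists of equilibria for every $a$. A coordinate $y$ normal to it satisfies $\dot y=(B+o(1))y$, where the eigenvalues of $B$ have real part $\le-1$ or $\ge\frac12$. Since $y\to0$, we get $y=O(e^{-3\tau/4})$. The tangential velocity is $O(y)$, and the claim follows. ∎

## 6. Forbidden Values are Never Attained

Fix a critical point $\Omega$, and let $k$ be the largest value of $\dim H_X$ on $K^{\mathbb C}\Omega$.

**Proposition 6.1.** *Every solution $X_v$, continued backward with any continuous $a$, satisfies $\dim(H_X+\mathbb R\dot X)\le k$. If $\Omega$ is forbidden, it also satisfies $\Delta(X)=0$.*

*Proof.* Both conditions are closed. By Lemma 4.2 they hold for the approximating solutions of Lemma 5.2(2). ∎

For a particle-like solution, (2.4) gives $a\to-1$. Its $G$-component satisfies (2.2), whatever the other fields and the couplings are. If this component tended to a forbidden value, then $\Delta$ would vanish along it, by Lemma 5.2(3) and Proposition 6.1. It could not then start at a vacuum. This proves Theorem 1.1(1).

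## 7. The Metric as a Control

From here to the end of §10, $\Omega$ is allowed. In particular $\Omega\ne0$.

Let $\phi_1,\phi_2$ solve
$$\ddot\phi+a\dot\phi+\phi=0\tag{7.1}$$
with Wronskian $\mathcal W>0$. Write $X=\phi_1Y_1+\phi_2Y_2$ and $\dot X=\dot\phi_1Y_1+\dot\phi_2Y_2$. Then (2.2) becomes
$$\dot Y_1=-\frac{\phi_2}{\mathcal W}F(X),\qquad\dot Y_2=\frac{\phi_1}{\mathcal W}F(X).\tag{7.2}$$
Let $\Gamma_{\theta,s}$ denote the kick $\Gamma_s$ written in coordinates rotated through the angle $\theta$. Equation (7.2) is a continuous succession of such kicks, all with $s>0$. We will show that positive kicks suffice to connect the two ends.

Put $\omega=\sqrt3/2$. For $a=\pm1$ we take $(\phi_1,\phi_2)=e^{\mp\tau/2}(\cos\omega\tau,\sin\omega\tau)$. If the solution with data $z$ at $\tau=0$ tends to zero as $\tau\to\pm\infty$, define $\Psi_\pm(z)=Y(\pm\infty)$. The coefficients in (7.2) are integrable, so $\Psi_\pm$ are diffeomorphisms between open sets. They preserve the orbits $\mathcal M$ of Lemma 4.2.

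Write $z\sim z'$ if all functions in $\mathcal L$ agree at $z$ and $z'$. The space $\mathcal L$ is preserved by scalings, and also by the generators of $\mathcal G$, because their Lie series terminate. So $GL_2^+$ and $\mathcal G$ respect the relation $\sim$. By approximation with products, $\Psi_\pm$ and their inverses respect it too. Their domains are unions of equivalence classes, because equivalent points have equal norms.

**Lemma 7.1.** *For $a=-1$ there is a small $v$ such that $z_0=(X_v(0),\dot X_v(0))$ lies in the domain of $\Psi_-$, with $X_v(0)\notin Z$ and $\dim H_{X_v(0)}=k$.*

*Proof.* The algebraic set $Z'=Z\cup\{\dim H_X<k\}$ is invariant under $K$ and under the flow of $\nabla P$. It does not contain the connected analytic manifold $K^{\mathbb C}\Omega$.

Suppose that it contained the disc $\{X_v(0)\}$, which is tangent to $E_+$. Under the flow of $\nabla P$ this disc converges near $\Omega$ to the strong unstable manifold of $\Omega$, so that manifold would lie in $Z'$. Since $\nabla P$ is tangent to $K^{\mathbb C}\Omega$, the strong unstable manifold lies in $K^{\mathbb C}\Omega$. By Proposition 3.1, its $K$-translates fill an open subset of $K^{\mathbb C}\Omega$. This is a contradiction.

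By analyticity, $X_v(0)\notin Z'$ for a dense set of $v$. For $v=-\epsilon\Omega$ we have $X_v=w\Omega$ with $\ddot w-\dot w=w^3-w$, and $w\to0$ at $-\infty$. Any nearby $v$ in the dense set will do, since $\dim H\le k$ by Proposition 6.1. ∎

**Lemma 7.2.** *Let $z,z'$ lie in one $\mathcal G$-orbit $\mathcal M$. Let $D$ be a smooth $\mathbb R^k$-valued map on an open union of equivalence classes in $\mathcal M$. Assume that $D$ is constant on classes, vanishes at $z'$ and is a submersion there. Then there is a smooth family $g_p$, for $p\in\mathbb R^k$ small, of products of elements of $SL_2$ and negative kicks, such that $D(g_pz)=p+o(p)$.*

*Proof.* We first show that $\mathcal M$ is semialgebraic. The Zariski closures of the images of the word maps at $z$ are irreducible. Along an exhausting sequence of words they therefore stabilise, at a $\mathcal G$-invariant algebraic set of dimension $\dim\mathcal M$. Consider its nonsingular points at which the Hamiltonian fields of $\mathcal L$ span the tangent space. They form a semialgebraic set, and $\mathcal M$ is one of its components.

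By the Hilbert basis theorem, there is a map $\Phi$ with finitely many components in $\mathcal L$ whose fibres are the classes, and whose differentials span those of $\mathcal L$. The Hamiltonian fields span $T\mathcal M$. So the kernel of $d\Phi$ on $T\mathcal M$ is the kernel of the restricted symplectic form, and $\Phi|_{\mathcal M}$ has constant rank $2j$.

Equivalent points have the same local image under $\Phi$ and the same Poisson brackets. These local images make $\mathcal O=\mathcal M/\!\sim$ a connected symplectic manifold, to which $D$ and the Hamiltonian fields descend.

Let $h=\frac12\|X\|^2+\frac12\|\Pi\|^2+P_4$. By semialgebraic choice [BCR], each set $\{h\le C\}\subset\mathcal O$ is the bijective image of a bounded semialgebraic subset of $\mathcal M$ of dimension at most $2j$. Such a subset has finite $2j$-dimensional measure. Hence $\{h\le C\}$ has finite Liouville volume. By Poincaré's theorem, the flow of $h$ has a dense set of recurrent points in $\mathcal O$.

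We now use two facts about a bracket generating family on a connected manifold [AS, Ch. 8].

- From any point, some composition of forward flows is a submersion as a function of its positive times (Krener's theorem).
- If each field either has its negative in the family or has dense recurrent points, then every point can be reached from every other by forward flows.

Apply these to $\mathfrak{sl}_2$ and the field of $h$ on $\mathcal O$. Following a submersive composition by one that ends at $[z']$, we reach $[z']$ from $[z]$ submersively.

The forward flow of $h$ is a $C^1$ limit of Trotter products of elements of $SL_2$ and negative kicks. A submersive zero of $D$ survives this approximation. Restricting the times to a suitable $k$-plane gives $g_p$. ∎

**Proposition 7.3.** *There are $f_1,\dots,f_k\in\mathcal A$ and a continuous family*
$$g_p^{-1}=M\,\Gamma_{\theta_J,s_J}\cdots\Gamma_{\theta_1,s_1},\qquad M\in SL_2,\quad s_j>0,\tag{7.3}$$
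*with the following property. At the point $(X,\Pi)=\Psi_+^{-1}g_p\Psi_-(z_0)$, the vectors $\nabla f_i(X)$ are independent and*
$$\langle\Pi-\xi_1(X),\nabla f_i(X)\rangle=p_i+o(p).\tag{7.4}$$

*Proof.* Let $\mathcal R$ be the leaf through $X_v(0)$. By Proposition 6.1, $z_0\in\mathcal H\subset\mathcal M$. The leaf contains a point with $\Delta\neq0$. By Lemma 3.2 it contains points arbitrarily close to the vacua. It is also invariant under dilations.

We can therefore choose $x\in\mathcal R$ very close to $(1-\epsilon)$ times a vacuum. For $a=1$ the solution on the line through a vacuum falls to zero. Hence $z_1=(x,\xi_1(x))$ is in the domain of $\Psi_+$. By Lemma 5.1, $z_1\in\mathcal H$.

Choose the $f_i$ so that their gradients form a basis of $H_x$. The left side of (7.4) is constant on classes by Lemma 5.1(1), and it is a submersion along the fibre of $\mathcal H$. Apply Lemma 7.2 to $\Psi_-(z_0)$ and $\Psi_+(z_1)$. An $SL_2$-conjugate of a positive kick has the form $\Gamma_{\theta,s}$ with $s>0$, which gives (7.3). ∎

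It remains to realise (7.3) by a metric that solves the Einstein equations.

## 8. The $SU(2)$ Fields

An $SU(2)$ field of **weight** $c>0$ is a solution of
$$\ddot w+a\dot w=w^3-w.\tag{8.1}$$
It contributes $2c\dot w^2/r^2$ to $u$ and $\frac c2(1-w^2)^2$ to $P$. Choosing the weight is the same as choosing the coupling constant.

Suppose that $w$ leaves $\pm1$ at $\tau=-\infty$, and that $\frac78\le|w|<1$ up to time $\tau'$. The ratio $\rho=|\dot w|/(1-w^2)$ satisfies $\dot\rho=|w|(1-2\rho^2)-a\rho$, so it lies in $[\frac14,2]$. By (2.5),
$$\frac d{d\tau}\log\frac{|\dot w|(1-w^2)^2}{r^3}=|w|(4\rho+\rho^{-1})-\kappa-n\ge\frac32 .$$
Therefore
$$(\dot w/r)^2(\tau)\le Ce^{\tau-\tau'}(\dot w/r)^2(\tau')\qquad(\tau\le\tau').\tag{8.2}$$

A **throat** is a region where $(n,\kappa)\approx(0,1)$, so that $a\approx1$. Put $\lambda_\pm=\mp\frac12-i\omega$. Where $a=\pm1$, a solution of (7.1) has the form $\mathrm{Re}(ze^{\lambda_\pm(\tau-t)})$. We call $z\in\mathbb C=\mathbb R^2$ its **amplitude** at time $t$.

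A function $a$ that passes from one of these values to the other, with integrable tails, maps incoming amplitudes to outgoing ones by a **transfer matrix** in $GL_2^+$. The matrix is **conformal** if it is complex linear.

We enter a throat along the oscillating solution of Breitenlohner, Forgács and Maison [BFM]. We include a proof because we also need its neighbours. Take one field with $c=1$. The solutions with a regular origin have $w=1-br^2+O(r^4)$ and are analytic in $b$ [BFM]. We fix the origin of $\tau$ by $1-w\sim e^{2\tau}$.

**Proposition 8.1.** *There is $b_*>0$ for which $n>0$ and $|w|<1$ everywhere, and $(r,n,\kappa,w,\dot w)\to(1,0,1,0,0)$ exponentially. For $b$ slightly below $b_*$, the solution leaves this point with $n$ increasing through $\frac14$. For $b$ slightly above $b_*$, it leaves with $n<0$.*

*Proof.* Let $\mathcal C$ be the set of $b$ for which $n$ becomes negative while $|w|<1$. Let $\mathcal D$ be the set for which $r$ or $|w|$ exceeds $1$ while $n>0$. Both sets are open. They are disjoint, because $|w|>1$ persists and because (2.4) gives $r^2\le(1-w^2)^2$ where $n=0$.

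Small $b$ lie in $\mathcal D$. For large $b$, the quantity $|\dot w|/r$ reaches a fixed small value while $r$ and $1-w$ are $O(1/b)$. By (8.2) it then grows exponentially, and $\dot n\le\frac12-u$ makes $n$ negative within a bounded time. So large $b$ lie in $\mathcal C$.

For any other $b$ we have $n\ge0$, $r\le1$ and $|w|<1$ for all time. Then $n$ is integrable and tends to zero, so eventually $a\ge\frac12$. The energy
$$\mathcal E=\dot w^2+w^2-\tfrac12w^4,\qquad\dot{\mathcal E}=-2a\dot w^2,$$
shows that $w$ tends to an equilibrium. It follows that $\kappa\to1$, and (2.4) forces $w\to0$ and $r\to1$. Also $n>0$, since a zero of $n$ would force $u=0$ from then on.

On the surface (2.4), the limit point has exponents $1$, $-2$ and $-\frac12\pm i\omega$. Its unstable manifold is $w=0$, $\kappa=1$, $r=1/(1-n)$. The two branches lead to $\mathcal C$ and $\mathcal D$. Its stable manifold is analytic. So the complement of $\mathcal C\cup\mathcal D$ is a proper closed analytic subset of $(0,\infty)$, and is discrete. One of its points has $\mathcal D$ on its left and $\mathcal C$ on its right. ∎

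We call this solution the **entrance**. Let $B_*$ be its transfer matrix. Its own field satisfies an integrable perturbation of (7.1) for large $\tau$, so it has an outgoing amplitude $z_*\ne0$.

We leave a throat along the extremal Reissner-Nordström solution, perturbed by a field of small weight $\gamma$ that we call a **kink**. Consider (2.3) and (8.1) with $u=2\gamma\dot w^2/r^2$. On the unstable manifold of $(r,n,\kappa,w,\dot w)=(1,0,1,-1,0)$, take the solution with $n(0)=\frac14$ and $w+1\sim b'e^\tau$.

For $\gamma=0$ we have $\kappa=1$ and $\dot n=n(1-n)$. The value $b'=\frac23$ then gives $w=2n-1$, a solution found by Bizoń and Kahl [BK].

**Proposition 8.2.** *For small $\gamma\ge0$ there is $b'_\gamma$ near $\frac23$ for which $w$ increases to $1$. For nearby $b'$ on one side $w$ crosses $1$, and on the other side it turns back. The transfer matrix $B_\gamma$ of this solution, the **exit**, is conformal for $\gamma=0$ and is not conformal for small $\gamma>0$.*

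*Proof.* At $\gamma=0$ the linearised equation is $\ddot y+a\dot y+y=jw^2y$ with $j=3$. The function $w$ solves it with $j=1$, and $(1-w^2)^2$ solves it with $j=7$.

Suppose that a solution $y\ne0$ with $j=3$ decays at both ends. Sturm comparison with $w$ on either side of its zero shows that $y$ has no zeros. But the equations give $\int\mu w^2(1-w^2)^2y=0$, a contradiction. So the family in $b'$ crosses the stable manifold of flat space with $w=1$ transversally. The implicit function theorem gives $b'_\gamma$ and the behaviour on either side.

Put $s=2i\omega$, so that $s^2=-3$. For $\gamma=0$, equation (7.1) has the solution
$$\psi=\mu^{-1/2}e^{i\omega\tau}(2n-1-s),\qquad\dot\psi=2\mu^{-1/2}e^{i\omega\tau}.$$
It has the same single frequency at both ends, so $B_0$ is conformal.

Let the subscript $1$ denote $\partial_\gamma$ at $\gamma=0$. Then $u_1=8n^2(1-n)^4$, and (2.3) gives
$$\kappa_1=(1-n)^2\big(2n^2-\tfrac85n^3\big),\qquad n_1=n(1-n)\big(C-8n+9n^2-\tfrac{16}5n^3\big),$$
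$$a_1=n(1-n)\big(-2C+18n-\tfrac{108}5n^2+8n^3\big).$$
By variation of constants, the derivative of the antilinear part of $B_\gamma$ vanishes only if $\int\mu a_1\psi\dot\psi\,d\tau=0$. Change the variable to $n$ and use
$$\int_0^1n^j(2n-1-s)\,n^s(1-n)^{-s}dn=\frac{j(1-s)(1+s)\cdots(j+s)}{(j+2)!}\,\mathrm B(1+s,1-s).$$
The integral is then a nonzero multiple of
$$3-\tfrac95(s+2)+\tfrac15(s+2)(s+3)=-\tfrac45s\ne0 .\qquad∎$$

The field that forms a throat must later return to a vacuum. For $a=-1$, the orbits of (8.1) that leave $w=0$ are labelled by the **phase** of their amplitude,
$$\Theta(z)=\arg z+2\omega\log|z|\pmod{2\pi}.$$
One value $\Theta_*$ labels the orbit that tends to $w=1$. Fix a small $\vartheta>0$. The orbits with $|\Theta-\Theta_*|\le2\vartheta$ follow this one until it is on its final ascent, where $0<w<1$ and $\dot w>0$.

From such a point, and for any bounded $a$, a solution does one of three things. It **overshoots** by crossing $1$, it **turns back** before reaching $1$, or it increases to $1$. The first two are open conditions. For $a=-1$ they occur on opposite sides of $\Theta_*$.

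## 9. A Chain of Throats

A **block** consists of an entrance at a time $t_i$, a throat, and an exit at a time $t_i'$. It is followed by a nearly flat **gap**. Each block has its own throat field. In this section we choose the times, computing all amplitudes from the transfer matrices. The next section justifies this.

If $B_*$ is not conformal, put $\gamma=0$, so that no kinks are needed. Otherwise fix a small $\gamma>0$. A **leading block** has the exit without a kink, and a **mirror** has the exit of weight $\gamma$. A mirror of length $T$ has transfer matrix $B_\gamma e^{\lambda_+T}B_*$. Up to conformal factors, this is a fixed matrix $B\in SL_2\setminus SO(2)$.

The blocks are grouped into **stages** $j=0,\dots,J$. Each stage is a leading block followed by mirrors, together with their gaps. For $j\ge1$, stage $j$ starts at the entrance of its leading block. Stage $0$ is counted from a time $\tau_-$ inside the first throat. Stage $J$ ends at a time $\tau_+$, after which there are no more blocks.

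Write $B_*^{-1}z_*=\varrho e^{i\alpha}$. Let $\varphi_1,\varphi_2$ solve (7.1) on the entrance, with incoming amplitudes $e^{i\alpha}$ and $ie^{i\alpha}$ and with Wronskian $\mathcal W_*$. Then $|\varphi|^4/\mathcal W_*=O(e^{-|\tau|})$, and we put $C_*=\int\varphi_1^4/\mathcal W_*$. Define
$$A_0=1,\qquad A_j=\epsilon_j\,e^{i\alpha}\begin{pmatrix}1&0\\0&C_*\epsilon_j^2/s_j\end{pmatrix}e^{-i\theta_j}\quad(1\le j\le J),\qquad A_{J+1}=M .$$
We will make the columns of $A_j$ the amplitudes of $\phi_1,\phi_2$ at the start of stage $j$. The columns of $A_{J+1}$ will be their amplitudes at $\tau_+$.

**Lemma 9.1.** *With incoming amplitudes $A_j$, the map of (7.2) across the entrance tends to $\Gamma_{\theta_j,s_j}$ as $\epsilon_j\to0$, uniformly on compact sets.*

*Proof.* After rotating through $\theta_j$ we have $\phi_1=\epsilon\varphi_1$ and $\phi_2=\epsilon\delta\varphi_2$, where $\delta=C_*\epsilon^2/s$. Then (7.2) reads
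$$\dot Y_1=-\frac{\epsilon^2\varphi_2}{\mathcal W_*}F(\varphi_1Y_1+\delta\varphi_2Y_2),\qquad\dot Y_2=\frac{s\,\varphi_1}{C_*\mathcal W_*}F(\varphi_1Y_1+\delta\varphi_2Y_2).$$
The coefficients converge in $L^1$, and the limiting map is $\Gamma_s$. ∎

We next give each throat field a parameter $y\in[-1,1]$ that moves its phase across $\Theta_*$. Let $\ell$ be a large multiple of $2\pi/\omega$.

The field of a mirror of length $T$ has amplitude $B_\gamma e^{\lambda_+T}z_*$ at its exit. The field of the first block has amplitude $Me^{\lambda_+T}z_*$ at $\tau_+$, where $T=\tau_--t_1$. In both cases the phase decreases by $4\pi$ when $T$ increases by $2\pi/\omega$. We let $y$ parametrise an interval of values $T=\ell+O(1)$ on which the phase runs from $\Theta_*+\vartheta$ to $\Theta_*-\vartheta$ without leaving that range. For the first field we do this at $p=0$.

We then restrict $p$ to a small cube. On it, the phase of the first field is to change by less than $\vartheta/2$, and the right side of (7.4) is to have the sign of $p_i$ on the two $i$-th faces.

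For $j\ge1$, the leading field of stage $j$ has amplitude $\varrho\,\epsilon_j^{-1}A_{j+1}e^{i\theta_j}$, extrapolated to the end of that stage. For $j=J,\dots,1$ in turn, we define $\epsilon_j$ by
$$\Theta\big(\varrho\,\epsilon_j^{-1}A_{j+1}e^{i\theta_j}\big)=\Theta_*+\vartheta y_j\pmod{2\pi}.$$
This equation is linear in $\log\epsilon_j$, so it has arbitrarily small continuous solutions. We take them small enough for two purposes.

- The signs in (7.4) persist when the kicks are replaced by the maps of Lemma 9.1.
- For $y_j=\pm1$, the leading field overshoots or turns back so long before the next entrance that the tail of that entrance does not affect the outcome.

**Lemma 9.2.** *The number $J'$ of mirrors in stage $j$ can be chosen independently of $\ell$, and the remaining lengths can be chosen continuously in the parameters, so that the stage has transfer matrix $A_{j+1}A_j^{-1}$. Up to bounded terms, the leading throat has length $(J'+1)\ell$, its gap has length $\ell$, and the gap after each mirror has length $2\ell$.*

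*Proof.* The subgroups $SO(2)$ and $B\,SO(2)B^{-1}$ generate $SL_2$. So some word in them is a submersion at a point where it equals the identity. A continuous map from a cube to $SL_2$ is a finite product of continuous maps close to the identity. Also $B^{-1}\in SO(2)\,B\,SO(2)$. Every such map is therefore a product $e^{i\alpha_{J'}}B\cdots e^{i\alpha_1}Be^{i\alpha_0}$ with continuous angles.

The gaps after the mirrors supply $\alpha_1,\dots,\alpha_{J'}$. What remains is a nonzero complex factor. The leading throat and its gap, of lengths $T$ and $L$, contribute $e^{\lambda_-L}B_0e^{\lambda_+T}$. This can be any such factor, since $\lambda_+$ and $\lambda_-$ are independent over $\mathbb R$. The stated multiples of $\ell$ cancel in the product. ∎

With these lengths, $\log\mu$ has changed by a bounded amount at the end of each stage. At distance $d$ from the nearer end, it exceeds its end values by at least $\min(d,\ell)-C$. Since $\mathcal W\propto\mu^{-1}$ and $|\phi|^2\le C\mu^{-1}$, it follows that
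$$|\phi|^4/\mathcal W\le Ce^{-\min(d,\ell)},\tag{9.1}$$
with $C$ independent of $\ell$. So the nonlinearity in (7.2) acts only near the ends of the stages.

## 10. Allowed Values are Always Attained

We now solve the coupled equations, using the following form of the Poincaré-Miranda theorem.

**Lemma 10.1.** *Let $\mathcal N$ be a compact, convex, metrisable subset of a locally convex space, and let $\mathcal X_0=[-1,1]^I\times\mathcal N$. For $i=1,\dots,I$, let $D_i$ be a continuous function on $\mathcal X_{i-1}$ with zero set $\mathcal X_i$. Assume that $\pm D_i\ge0$ where the $i$-th coordinate is $\pm1$. Then for every continuous $\hat\nu:\mathcal X_I\to\mathcal N$ there is $(x,\nu)\in\mathcal X_I$ with $\hat\nu(x,\nu)=\nu$.*

*Proof.* Extend each $D_i$ to $\mathcal X_0$ by Tietze's theorem, keeping the signs on the faces. Extend $\hat\nu$ by Dugundji's theorem. Apply the Schauder-Tychonoff theorem to $(x,\nu)\mapsto(\pi(x-D),\hat\nu)$, where $\pi$ is the nearest point projection onto the cube. ∎

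**Step 1. A modified system.** Put $t_1=\ell$, so that $\tau_+\le C\ell$. Let
$$\bar\nu(\tau)=\ell^{-2}e^{-\mathrm{dist}(\tau,[0,C\ell])},\qquad\mathcal N=\{\nu\in L^\infty:0\le\nu\le\bar\nu\},$$
with the weak-$*$ topology. The function $\nu$ stands for the contributions to $u$ that are omitted below.

Solve (2.3) with $(n,\kappa)\to(1,1)$ at $-\infty$, with $r(0)=1$, and with
$$u=\nu+\sum2c\,\min(\dot w^2,C_0)/r^2 .$$
Here $C_0$ bounds $\dot w^2$ for all solutions of (8.1) with $|w|\le1$ and $|a|\le2$ on a half-line. We also replace the right side of (8.1) by zero for $|w|>1$. The sum runs over the fields that have been switched on, which happens as follows.

- The $i$-th throat field starts at $t_i-2\log\ell$, with $w=1-\ell^{-4}$ and weight $c=b_i\ell^4r^2$.
- A kink starts at $t'_i-2\log\ell$, with $w=-1+b'_i\ell^{-2}$ and weight $c=\gamma r^2$.

In both cases $r$ is evaluated at the starting time. Lemma 5.1 supplies $\dot w$ and the past of the field, which we call its **tail**.

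The parameters $b_i$ and $b_i'$ range over small fixed intervals around $b_*$ and $b'_\gamma$. Together with the $y$ and $p$ of §9 they form the cube of Lemma 10.1, with each interval oriented as needed. While $n>0$, the solution depends continuously on these parameters and on $\nu$.

**Step 2. The throats.** We impose one equation for each $b_i$. By induction over the blocks, we show that its solutions satisfy
$$|a\mp1|\le Ce^{-d/5}+\varepsilon_\ell(\tau)\tag{10.1}$$
in throats and gaps respectively. Here $d$ is the distance to the nearest entrance or exit, and $\varepsilon_\ell\to0$ in $L^1\cap L^\infty$. The same bound holds for the deviations of $n$ and $\kappa$.

Suppose this is known up to the start of the $i$-th throat field. The earlier fields then contribute $O(e^{-\ell})$ to $u$, because $r$ has grown across a gap. The initial data in Step 1 have $\dot w/(1-w)\to-2$ and $1-w=b_ir^2/c$. So as $\ell\to\infty$, the solution near $t_i$ converges to the regular solution with parameter $b_i$.

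Fix a large $\tau_0$, and then take the interval for $b_i$ small. At $t_i+\tau_0$ we have $0<n<\frac14$, and the energy $\mathcal E$ of the throat field is small. While $0<n\le\frac14$ we have $a\ge\frac12$, so $\dot{\mathcal E}\le-\dot w^2$. Since $\gamma$ is small, $u<\frac18$ there. Hence $n$ can cross $\frac14$ only transversally.

Let $t$ be the time of this crossing. Put $t=t'_i+1$ if $n$ vanishes first, or if there is no crossing by then. The function $D_i=t-t'_i$ is continuous; near solutions where $n$ vanishes, this follows from $\dot n\le2n$. By Proposition 8.1, for large $\ell$ it has opposite signs at the two ends of the interval for $b_i$.

Assume that $D_i=0$. Then $b_i\to b_*$ as $\ell\to\infty$, since otherwise the throat would have bounded length. On $[t_i+\tau_0,t'_i]$, the energy inequality for the throat field and the kink bounds $\int u$. Moreover
$$\dot\kappa\le-2(\kappa-1)+u,\qquad\dot n\ge\tfrac34n-u .\tag{10.2}$$
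Integrating the first inequality forward and the second backward bounds $\int|a-1|$. The throat field is therefore $O(e^{-(\tau-t_i)/2})$, and the kink has $\dot w=O(e^{\tau-t'_i})$. Substituting these bounds in (10.2) gives (10.1) in the throat.

It follows that near $t_i'$ the solution converges to the one in §8 with parameter $b_i'$. After that, $r$ grows exponentially, each field contributes at most $2C_0c/r^2$, and
$$\frac d{d\tau}(1-n)\le-n(1-n)+u,\qquad 0\le\kappa-1\le1-n .$$
This gives (10.1) in the next gap and completes the induction. When all throat equations hold, the solution exists on $\mathbb R$ with $n>0$, and $(n,\kappa)\to(1,1)$ at both ends.

**Step 3. The $SU(2)$ fields return to a vacuum.** For a field on its final ascent, overshooting and turning back define disjoint open subsets of the current set $\mathcal X_{i-1}$. As $D_i$ we take a continuous function that is positive on the first, negative on the second, and zero elsewhere. Its zeros are the points at which the field increases to $1$.

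We impose these equations first for the kinks. Proposition 8.2 gives the signs on the faces for large $\ell$. It also shows that $b'_i\to b'_\gamma$ at the zeros. By (10.1), all transfer matrices now agree with those of §9 up to a relative error $o(1)$, and (9.1) holds.

Next consider a throat field. After its entrance it is small, and its amplitude follows the linear equation until it has grown again. By the lengths in Lemma 9.2, this happens at the following places.

- The field of a mirror grows back in the middle of the next gap.
- The leading field of a stage $j\ge1$ grows back in the last gap of that stage.
- The first field grows back near $\tau_++\ell$.

In between, $\int w^2$ is arbitrarily small away from bounded neighbourhoods of the two ends. So the phases converge to those computed in §9. Each field thus reaches its final ascent with $|w|<1$, overshoots on one face of its parameter $y$, and turns back on the other. We impose the corresponding equations. On their solution set every field has $|w|<1$, and the cutoffs of Step 1 are inactive.

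**Step 4. The $G$-field.** On $[\tau_+,\infty)$ let $X$ be the solution $X_v$ of Lemma 5.2 for the actual function $a$, with the $v$ of Lemma 7.1. Continue it backward to $\tau_-$. On $(-\infty,\tau_-]$ let $X$ be the solution of Lemma 5.1 with the same value at $\tau_-$. Let $\Pi$ be the right derivative at $\tau_-$. The left derivative is $\xi_a(X)$. Our last equations are
$$\langle\Pi-\xi_a(X),\nabla f_i(X)\rangle=0\quad\text{at }\tau_-,\qquad i=1,\dots,k.\tag{10.3}$$

As $\ell\to\infty$, the data at $\tau_+$ tend to $z_0$, and $\xi_a\to\xi_1$. By (9.1) and (10.1), the evolution from $\tau_-$ to $\tau_+$ converges to $\Psi_+$, followed by the maps of Lemma 9.1, then $M$, then $\Psi_-^{-1}$. So for large $\ell$ the backward continuation exists. By (7.4) and the choice of the $\epsilon_j$, the left side of (10.3) has the sign of $p_i$ on the $i$-th faces.

The $k$ equations (10.3) remove the whole jump in $\dot X$. Indeed, the $\nabla f_i$ are independent, so by Proposition 6.1 they span $H_X+\mathbb R\Pi$. By Lemma 5.1 this space contains $\xi_a(X)$. Hence (10.3) implies $\Pi=\xi_a(X)$, and $X$ solves (2.2) on all of $\mathbb R$.

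**Step 5. The omitted terms.** For $\eta>0$ define
$$\hat\nu=\sum_{\text{tails}}2c\,\dot w^2/r^2+\eta\|\dot X\|^2/r^2 .$$
Each tail contributes $O(\ell^{-4})$ at its starting time. By (8.2), the sum is at most $\bar\nu/2$ for large $\ell$. Fix such an $\ell$. By Lemmas 5.1(2) and 5.2, $\|\dot X\|^2/r^2\le Ce^{-|\tau|}$, uniformly in the parameters. So for small $\eta$, $\hat\nu$ is a continuous map into $\mathcal N$.

Lemma 10.1 now gives a point at which all the equations hold and $\nu=\hat\nu$. There $u$ is exactly the total contribution of the $SU(2)$ fields and of the $G$-field, whose inner product is multiplied by $\eta$. By Lemma 3.3 the solution is particle-like. Every $w$ tends to $1$, and $X$ tends to $\Omega$. Rescaling $r$ and all the weights removes the factor $\eta$. This proves Theorem 1.1(2). ∎

## 11. Deciding whether a Value is Allowed

*Proof of Theorem 1.2.* Suppose that $\Omega$ is forbidden. By Lemma 4.2, $\Delta(X+t\nabla P(X))=0$ for all $X\in K^{\mathbb C}\Omega$ and all real $t$. Given $v\in E_+$, choose a curve $X_\epsilon$ in $K^{\mathbb C}\Omega$ through $\Omega$ whose tangent is mapped to $v$ by the Hessian. Then $X_\epsilon+\epsilon^{-1}\nabla P(X_\epsilon)\to\Omega+v$. So $\Delta$ vanishes on $E_+$. Since $\Delta$ is holomorphic, it vanishes on $U=E_++iE_+$.

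For the second statement, let $W\supset U$ be the given subspace. The contraction in Lemma 5.2 can be carried out inside $W$. So every $X_v$ stays in $W$, and cannot start at a vacuum. By Theorem 1.1(2), $\Omega$ is forbidden. ∎

Remark: Let $\beta=\Lambda_0-[\Omega,\Omega^*]\neq0$. The hypothesis of [FO, Theorem 1.3], which holds in every Abelian model, says that $[\beta,U]=0$. In that case take for $W$ the centraliser of $\beta$ in $V$. Since $(\Lambda_0|\beta)=\|\beta\|^2$, equation (3.1) gives $\Delta=0$ on $W$. This recovers the nonexistence theorems of [FO], with no restriction on $G$.

*Proof of Theorem 1.3.* The odd and even eigenspaces of $\Lambda_0$ in $\mathbb C^d$ decouple, so we consider one parity. By Lemma 3.2 and $\mathfrak{sl}_2$ theory, $\Delta(X)\ne0$ exactly when each $X^j$ maps the $(-j)$-eigenspace isomorphically onto the $j$-eigenspace. We call the maps between consecutive eigenspaces **links**.

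If the stated parts are absent, the partition is $(d_1)$, $(d_1,1^j)$, $(2^j)$ or $(3^j)$. Let $\Delta(X)=0$. We claim that $X$ preserves a graded orthogonal splitting of $\mathbb C^d$ that forces $\Delta=0$.

- For $(d_1)$ and $(d_1,1^j)$, either a link vanishes or the two middle links have product zero. Cut at the vanishing link, or split the middle space into the image of the incoming link and its orthogonal complement. This separates the lowest eigenspace from the highest.
- For $(2^j)$ and $(3^j)$, split off a kernel vector in the lowest eigenspace or a cokernel vector in the highest.

The elements of $V$ that preserve the splitting form the fixed space of a subgroup of $K$. Every $\nabla f$ is tangent to it. Thus $Z=\{\Delta=0\}$. By Lemma 3.2, every charged critical point has $\Delta=0$, and so it is forbidden.

For the converse, number the eigenspaces $1,2,\dots$ in increasing order. An interval $I$ of these numbers defines an irreducible $\mathfrak{sl}_2$-module with basis $I_l$, $l\in I$. The raising operator $\Omega$ of a direct sum of such modules is a critical point. It is charged unless all the intervals are centred. After acting with $K^{\mathbb C}$, we may assume that $\Omega I_l=I_{l+1}$.

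Let $I$ and $J$ be two of the intervals, with $l+1\in I$ and $l\in J$. Applying $\mathrm{ad}_\Omega^2$ to the map $I_{l+1}\mapsto J_l$ gives the element
$$T_l^{IJ}:\quad I_{l-1}\mapsto J_l,\qquad I_l\mapsto-2J_{l+1},\qquad I_{l+1}\mapsto J_{l+2}$$
of $U$, where terms with missing vectors are dropped. The $T_l^{II}$ span all the links of $I$, because the Cartan matrix is invertible. In each case we now exhibit $X\in U$ with $\Delta(X)\neq0$.

*Parts $d_1>d_2\geq2$.* Put $\delta=(d_1-d_2)/2$, $I=[1,d_1-\delta]$ and $J=[\delta+1,d_1]$. Form $X$ from $\Omega+T_{\delta+1}^{IJ}$ by doubling the link $I_\delta\mapsto I_{\delta+1}$. The maps between opposite one-dimensional eigenspaces equal $1-4+2=-1$. The other maps are triangular with unit diagonal.

*Parts $d_1=d_2\ge4$.* Put $I=[1,2]$, $J=[3,d_1]$, $C=[1,d_1]$ and $X=\Omega+T_1^{IC}+T_3^{CJ}$. The second link sends $C_2\mapsto C_3+J_3$ and $I_2\mapsto C_3$. The other links are triangular with unit diagonal, so all the links are invertible.

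*Parts $3,3,1$.* Put $I=[1,2]$, $J=[2,3]$, $C=[1,3]$ and $X=\Omega+T_1^{IC}+T_2^{CJ}$. Then $X^2C_1=C_3-J_3$ and $X^2I_1=-C_3+4J_3$, which are independent.

Any further parts are added as centred intervals. By Theorem 1.2, $\Omega$ is allowed. ∎

Example: All particle-like solutions for $SU(d)$ with $d\le5$ are neutral. For $SU(6)$, the only model with an allowed charge is $\Lambda_0=\mathrm{diag}(3,1,1,-1,-1,-3)$. It has an allowed value for which $\Lambda_0-[\Omega,\Omega^*]$ is conjugate to $\mathrm{diag}(1,1,1,-1,-1,-1)$.

## 12. The Possibility of Charged Solutions for Simple Gauge Groups

Theorem 1.1 leaves open whether an allowed charge is ever attained without the auxiliary factors. A simple group has no coupling constant to adjust, while each direction in $E_-$ removes a free parameter at infinity. This count suggests that such a solution would be a coincidence, but it is not a proof.

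Theorem 1.1 does restrict the form that a proof could take. No argument that is insensitive to additional neutral gauge fields can exclude an allowed charge. Further nonexistence results for a simple group must use the fact that the field itself is the only source of the metric.
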